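\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\vf}{\varphi}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The asymptotic value of the Davenport constant of $C_n\oplus C_n\oplus C_{mn}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\cong C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $n_1|n_2|n_3$. A well-known conjecture asserts that $\D(G)=n_1+n_2+n_3-2$. We prove its asymptotic form whenever $n_1=n_2$: as $n\to\infty$,
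$$\D(C_n\oplus C_n\oplus C_{mn})=(m+2)n+o(n),$$
uniformly in $m$ and with no arithmetic condition on $n$ or $m$. The case $m=1$ is due to Girard. The result comes from a Kneser-type lower bound for the number of subsequence sums in a subgroup $H$ with $G/H\cong C_n^3$. This bound also shows that $(4+o(1))n$ terms over $C_n^3$ force an integral incidence identity of degree one, in the sense of Pop, Rad and \c{T}urca\c{s}. The proof reduces the problem to one about lattice points in three-dimensional zonotopes, some of whose boundary points may not be used.
\end{abstract}

\maketitle

\section{Notation}

Groups are abelian and additive. As in \cite{GG}, $\Fc(G)$ is the monoid of sequences over $G$. For $S\in\Fc(G)$, we write $|S|$ for its length, $\Sigma_j(S)$ for the set of sums of its $j$-term subsequences, and $\Sigma(S)=\bigcup_{j\geq1}\Sigma_j(S)$. For a subset $X$ of a finite group $H$ and $y\in H$, put
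$$X_y=X\cap(X-y).$$
We call $y$ a \emph{period} of $X$ if $X_y=X$, and $X$ \emph{periodic} if it has a nonzero period. Every element is a period of $\emptyset$. If $0\notin X$, then no element of $X$ is a period of $X$.

\medskip

Let $M\cong\Z^d$ be a lattice in $\R^d$. A \emph{weighting} of $M$ is a function $t:M\to\R_{\geq0}$ with finite support $V(t)$. We set
$$t(U)=\sum_{v\in U}t(v),\qquad |t|=t(M),\qquad \sigma(t)=\sum_v t(v)v,$$
and $[v]$ denotes weight one at $v$. For weightings $x$ and $t$, we write $x\prec t$ if $x\leq t$ with strict inequality on $V(t)$. Such an $x$ is a \emph{representation} of $\sigma(x)$, of \emph{cost} $|x|$. Let
$$Z(t)=\{\sigma(x): x\prec t\},\qquad A(t)=\{\sigma(x): 0\neq x\prec t\}\cap M.$$
Further, $Z^\circ(t)$ is the interior of $Z(t)$, $A^\circ(t)=Z^\circ(t)\cap M$, $C(t)$ is the cone generated by $V(t)$, and $P(t)=\conv(\{0\}\cup V(t))$. We call $t$ \emph{pointed} if $V(t)$ lies in an open half-space, or equivalently if $0\notin A(t)$.

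The following facts are used without comment. If $V(t)$ spans $\R^d$, then $Z^\circ(t)$ is the part of $Z(t)$ interior to $C(t)$, and it consists of the points having a representation that is positive on $V(t)$. Replacing a vector $v$ by $-v$ translates $Z^\circ(t)$. If $x\prec t$, then $Z(t-x)+[0,1]\sigma(x)\subseteq Z(t)$, and likewise for $Z^\circ$. Unless stated otherwise, lines and planes pass through $0$.

\section{Introduction}

Let $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1|\cdots|n_r$, and let $\dd^*(G)=\sum(n_i-1)$. The Davenport constant $\D(G)$ is the smallest length that forces $0\in\Sigma(S)$ for $S\in\Fc(G)$. One always has $\D(G)\geq\dd^*(G)+1$. For some purposes $\dd^*(G)$ can replace $\D(G)-1$ in every group; Grynkiewicz, Marchan and Ordaz \cite{GMO} showed this for Gao's theorem on representing group elements by $|G|$-term sums. The underlying problem is to decide when the two numbers agree. They do for $p$-groups and for $r\leq2$ \cite{Ol}. They can differ for $r=4$ \cite{GS}, and Wang \cite{W} has shown that the difference is unbounded for each $r\geq5$. This leaves the following conjecture (see \cite[Conjecture 3.5]{GG}).

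\begin{conjecture}\label{conj}
If $G$ has rank three, then $\D(G)=\dd^*(G)+1$.
\end{conjecture}

It has been verified for various special families, among them $C_3\oplus C_3\oplus C_{3m}$ \cite{BSP} and $C_{jp^a}\oplus C_{jp^b}\oplus C_{jp^c}$ with $j\leq4$ \cite{PRT}; the latter paper surveys earlier cases. In general, the inductive method gives $\D(G)\leq\dd^*(G)+O(n_1)$ \cite{CMGPT}. When $n_1=n_2=n_3=n$, Girard \cite{Gi} proved $\D(G)\sim3n$, and Gao, Geroldinger, Wang and Zeng \cite{GGWZ} obtained the exact value for large $n$. Girard's argument replaces $n$ by a large prime power divisor, which turns $G$ into a $p$-group. No such reduction is available for $C_p\oplus C_p\oplus C_{2p}$, and as far as we know even the main term was unknown for these groups. Our main result is the following.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is an $n_0$ such that, for all $n\geq n_0$ and all $m\geq1$,
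$$(m+2)n-2\leq\D(C_n\oplus C_n\oplus C_{mn})\leq(m+2+\varepsilon)n.$$
\end{theorem}

This does not settle Conjecture \ref{conj}. An error $o(n)$ remains, our $n_0$ is not explicit, and groups with $n_1<n_2$ are not covered.

We prove a more general statement, which is better suited to induction. Call $(X,k)$ a \emph{proper pair} in a finite group $H$ if $k\geq 0$ is an integer, $X\subseteq H\sm\{0\}$, $|X|\leq k$, and, in the case $|X|=k\geq2$, the set $X$ generates $H$ or is periodic.

\begin{theorem}\label{kneser}
For every $\varepsilon>0$ there is an $n_0$ with the following property. Let $H\leq G$ be finite groups with $G/H\cong C_n^3$ and $n\geq n_0$, and let $(X,k)$ be a proper pair in $H$. If $S\in\Fc(G)$ and $\Sigma(S)\cap H\subseteq X$, then $|S|<(k+3+\varepsilon)n$.
\end{theorem}

Pop, Rad and \c{T}urca\c{s} \cite{PRT} constructed the identities in the next corollary for $n\leq4$ at length $4n-2$, and showed that no smaller length works for any $n\geq 2$.

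\begin{corollary}\label{identity}
Let $\varepsilon>0$, let $n$ be large, and let $S\in\Fc(C_n^3)$ with $|S|\geq(4+\varepsilon)n$. Then there are integers $c_I$, indexed by the nonempty zero-sum sets $I$ of positions of $S$, with $\sum c_I=1$ and $\sum c_I\mathbf 1_I=0$.
\end{corollary}

After division by $n$, a sequence over $C_n^3$ behaves like a weighting $t$, and its zero-sum subsequences like the points of $A(t)$. In Section 3 we prove the analog of Theorem \ref{kneser} for $A(t)$. However, a lattice point on a face of $C(t)$ need not come from a subsequence unless it lies in the lattice generated by the vectors of that face. The same phenomenon occurs in Zakharov's work \cite{Z} on the Erd\H{o}s--Ginzburg--Ziv constant, from which we take this point of view. The polynomial method does not distinguish the unusable points from the others, and Sections 4 and 5 dispose of them geometrically. Section 6 reduces a sequence to one of bounded support, and Section 7 completes the proofs.

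\section{On lattice points in zonotopes}

In Sections 3--5, $H$ is a finite group and $\vf:M\to H$ is a homomorphism. We refer to $\vf(z)$ as the \emph{value} of $z$. This section is devoted to the following result.

\begin{theorem}\label{normal}
Let $M$ have rank three, let $(X,k)$ be proper, and let $|t|>k+3$. Then $\vf(A(t))\not\subseteq X$.
\end{theorem}

Two reduction lemmas will be used throughout.

\begin{lemma}\label{step}
If $(X,k)$ is proper and $y$ is not a period of $X$, then $(X_y,k-1)$ is proper.
\end{lemma}

\begin{proof}
As $|X_y|<|X|$, we may assume $|X_y|=k-1\geq2$. Every period of $X$ is a period of $X_y$, so $X$ is not periodic, and hence generates $H$. Moreover, $X$ is a disjoint union of $\langle y\rangle$-cosets and one progression $x,\ldots,x+jy$, and $X_y$ omits only $x+jy$. If $j=0$, then $X_y$ is periodic. Otherwise $x\in X_y$ and $y\in X_y-X_y$, so $X_y$ generates $H$.
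\end{proof}

\begin{lemma}\label{moves}
Let $t$ be pointed and $V(t)\subseteq\mathcal U\subseteq M\sm\{0\}$. There is a weighting $t'$ with $|t'|=|t|$ and $V(t')\subseteq\mathcal U\cap P(t)$ such that every point of $\mathcal U\cap P(t')$ is a vertex of $P(t')$, and every point represented in $t'$ is represented in $t$ at no greater cost. If $\mathcal U=M\sm\{0\}$, then $|V(t')|\leq2^d-1$.
\end{lemma}

\begin{proof}
Suppose $u\in\mathcal U\cap P(t)$ is not a vertex. Write $u=\sigma(y)$ with $|y|\leq1$ and $y$ supported on nonzero vertices. Take $\lambda$ maximal with $\lambda y\leq t$, and pass to $t-\lambda y+\lambda|y|[u]$. A new representation is converted to an old one by substituting $y$ for the newly added part of $[u]$. The polytope loses a vertex, so the process terminates. If a lattice polytope has no lattice points besides its vertices, these are distinct modulo $2M$, which gives the last assertion.
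\end{proof}

We need Olson's theorem \cite{Ol}, and one consequence of the classification of lattice $3$-polytopes with five lattice points by Blanco and Santos \cite[Table 1]{BS}.

\begin{theirtheorem}\label{olson}
If $G$ is a finite $p$-group, then any product of more than $\dd^*(G)$ elements $1-\xi^g$ vanishes in the group algebra $\mathbb F_p[G]=\bigoplus_g\mathbb F_p\xi^g$. In particular, $\D(G)=\dd^*(G)+1$.
\end{theirtheorem}

\begin{theirtheorem}\label{five}
If a three-dimensional lattice polytope has exactly five lattice points, and these do not affinely generate $\Z^3$, then one of them is the barycenter of two, three or four of the others.
\end{theirtheorem}

Call $z_1,\ldots,z_j\in A(t)$ \emph{disjoint} if they have nonzero representations $x_i$ with $x_1+\cdots+x_j\prec t$. The next lemma translates standard $p$-group arguments; the one for (iii) goes back to \cite{vEBK}.

\begin{lemma}\label{poly}
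Let $M$ have rank three and $|t|>k+3$.

(i) If $Q>k$ is a prime power and $\psi:M\to\Z/Q\Z$ is a surjective homomorphism, then $\psi(A(t))\not\subseteq\{1,\ldots,k\}$. In particular, $A(t)\neq\emptyset$.

(ii) If $k\in\{2,3\}$, then $A(t)$ has $k$ disjoint points.

(iii) If $k=3$ and $L\leq M$ has index two, then $A(t)$ has two disjoint points in $L$.
\end{lemma}

\begin{proof}
For large $N$, let $S_N$ consist of $\lceil Nt(v)\rceil-1$ copies of each $v\in V(t)$, so $|S_N|\geq(k+3)N$. A nonempty subsequence with sum $Nz$, $z\in M$, gives a point $z\in A(t)$.

(i) Let $N$ and $Q$ be powers of the prime $p$, and let $\psi(w)=1$. In the group algebra of $M/N\ker\psi\cong C_N^2\oplus C_{NQ}$ we have $1-\xi^{Nw}=(1-\xi^w)^N$, so Theorem \ref{olson} gives
$$(1-\xi^{Nw})^{Q-1-k}\prod_{v\text{ in }S_N}(1-\xi^v)=0.$$
Some other term of the expansion must cancel the term $1$. It yields $z\in A(t)$ with $-\psi(z)\in\{0,\ldots,Q-1-k\}$.

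(ii) Let $N=p$ be prime, and work in $C_p^3$. By Theorem \ref{olson} for $C_p^4$, any $4p-3$ terms contain a zero-sum of length $p$, $2p$ or $3p$. One of length $3p>\D(C_p^3)$ splits in two. Hence $5p-2$ terms always contain two disjoint zero-sums.

For $k=3$, fix $6p-3$ terms. The indicator of those subsets $I$ that have sum zero and size $jp$ for some $j$ is a polynomial in $\mathbf 1_I$ over $\mathbb F_p$ of degree at most $4(p-1)$. Multiply it by
$$8-5\binom{|I|}{p}+2\binom{|I|}{2p},$$
which equals $(j-2)(j-4)$ when $|I|=jp$. The product has degree less than $6p-3$, so its alternating sum over all $I$ vanishes. Since $I=\emptyset$ contributes $8$, there is a zero-sum of length $p$, $3p$ or $5p$. By the previous paragraph, it splits into one, two or three zero-sums respectively, and its complement in $S_p$ supplies the others.

(iii) Let $N$ be a power of $2$, and work in $G'=M/NL\cong C_N^2\oplus C_{2N}$, where $\D(G')=4N-2$. Since $\D(G'\oplus C_{2N})=6N-3$, there is a zero-sum of length $2N$ or $4N$. In the first case its complement contains another, and in the second case it splits.
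\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Take a counterexample with $k$ minimal. Then $t$ is pointed, and $k\geq1$ by Lemma \ref{poly}(i). By Lemma \ref{moves}, we may assume $|V(t)|\leq7$. If $t(v)>1$ for some $v$, then $\vf(v)\in X$, and $t-[v]$ is a counterexample for $(X_{\vf(v)},k-1)$. Thus $|t|\leq7$ and $k\leq3$.

\smallskip

\emph{Case 1: $k\in\{2,3\}$.} Let $y_1,\ldots,y_k$ be the values of $k$ disjoint points. All their nonempty subsums lie in $X$. So, in any ordering, the $k$ partial sums are distinct and exhaust $X$. Exchanging the first two terms shows that all $y_i$ equal some $y$, and $X=\{y,\ldots,ky\}$. This set is not periodic, so $H=\langle y\rangle$, with $|H|>k$. If $|H|$ has a prime power divisor exceeding $k$, we contradict Lemma \ref{poly}(i). Otherwise $k=3$ and $|H|=6$. Lemma \ref{poly}(iii) then gives two disjoint points with values in $X\cap2H=\{2y\}$, although $4y\notin X$.

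\smallskip

\emph{Case 2: $k=1$.} Here all points of $A=A(t)$ have the same value $y\neq0$. By Lemma \ref{poly}(i), it suffices to find a prime $q$ and a homomorphism $M\to\Z/q\Z$ equal to $1$ on $A$. This is immediate if the affine hull of $A$ misses $0$. It is also possible if $A$ generates a direct summand of $M$, by composing $\vf$ with $\langle y\rangle\to\Z/q\Z$ on that summand. Note that $A\cup\{0\}$ is the set of all lattice points of a polytope with vertex $0$. In dimension at most two, such a set generates a direct summand. So assume that $A$ has affine dimension three.

If $|A|\geq5$, then at most two points of $A$ lower its dimension when deleted, while the polytope has at least three nonzero vertices. Deleting vertices one at a time, we therefore reach a polytope whose lattice points are $0$ and four affinely independent points of $A$. Suppose these do not generate $M$. The vertex $0$ occurs in their unique affine dependence, and by Theorem \ref{five} it does so with coefficient $\pm1$. Thus $0$ is an integral affine combination of points of $A$, giving $y=0$. Hence $A$ generates $M$, and the proof is complete.
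\end{proof}

\section{On projections}

Call a weighting of a lattice of rank three \emph{simple} if it is pointed, its weights are at most $1$, and its support spans $\R^3$, with at most one vector on each line and at most three on each plane. Our goal here is the following lemma.

\begin{lemma}\label{proj}
Let $t$ be simple, let $X\subseteq H\sm\{0\}$ with $|X|\leq k$, and suppose $\vf(A^\circ(t))\subseteq X$. Let $u$ be a primitive vector on the boundary of $C(t)$, with a representation $x$ satisfying
\begin{equation}\label{room}
|t|-\max\{1,|x|\}>k+2.
\end{equation}
Suppose that each facet $F\ni u$ of $C(t)$ with $t(M\sm F)\leq k+1$ has, in its relative interior, a vector $c\in V(t)\cap Z(t)$ with $\vf(c)\in X$. Then $\vf(u)$ is not a period of $X$.
\end{lemma}

Our starting point is a covering lemma from \cite[Section 4.1]{GGWZ}, needed only in rank two.

\begin{theirtheorem}\label{cover}
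If $t(M\sm U)>\operatorname{codim}U$ for every proper subspace $U$, then every translate of $Z^\circ(t)$ meets $M$.
\end{theirtheorem}

We also record how to avoid losing weight when projecting along $u$. Let $t$ be pointed, with at most one vector on each line, and let $u$ be primitive with representation $x$. If $|t|-\max\{1,|x|\}>\kappa$ and $t(M\sm\R u)>\kappa$, then $u$ has a representation $x'$ with
\begin{equation}\label{norm}
(t-x')(M\sm\R u)>\kappa.
\end{equation}
Indeed, take $x'=x$ if $V(t)$ misses $\R u$. If $ju\in V(t)$, move $x$ along the segment towards $\frac1j[ju]$, until it either arrives or has used almost all the weight at $ju$.

In the next two lemmas, $M$ has rank two, $V(t)$ spans $\R^2$, $t(M\sm\{0\})>k+2$, and $X\subseteq H\sm\{0\}$ with $|X|\leq k$. A line $\ell$ is \emph{narrow} if $t(M\sm\ell)\leq k+1$. In that case $t(\ell\sm\{0\})>1$.

\begin{lemma}\label{plane}
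Every translate of $Z^\circ(t)$ contains a lattice point with value outside $X$, provided one of the following holds:

(i) no line is narrow;

(ii) the only narrow line is $\R g$, where $g$ is primitive, $\vf(g)$ is not a period of $X$, and $t(M\sm\R g)>k$;

(iii) $k=0$ and $\sum_vt(v)|h(v)|>1$ for every nonzero integral linear form $h$.
\end{lemma}

\begin{proof}
We may discard $0$ and change signs to make $t$ pointed.

(i) For $k=0$ this is Theorem \ref{cover}, so let $k\geq1$. Replace every vector by the primitive one on its ray, keeping its weight; this only shrinks $Z(t)$. As $|t|>3$, the weighting given by Lemma \ref{moves} has a weight exceeding $1$. So some primitive $u$ has a representation $x$ with $|x|\leq1$. If $\vf(u)$ is not a period, use induction for $t-x$ and $X_{\vf(u)}$. If it is, then \eqref{norm} with $\kappa=k+1$ shows that our translate meets $k+1$ consecutive affine lattice lines of direction $u$ in chords longer than $u$. Each chord contains a lattice point. Modulo $\langle\vf(u)\rangle$, the values of these points are consecutive multiples of one element, so they are distinct or include $0$. Hence they do not all lie in $X$.

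(ii) Represent $\pm g$ by $x$ with $|x|\leq1$, supported on $\R g$. Now apply (i) to $t-x$, $X_{\pm\vf(g)}$ and $k-1$.

(iii) If (i) does not apply, there is a narrow line $\R g$ with $g$ primitive. All chords of $Z^\circ(t)$ in that direction are longer than $g$, and by hypothesis some affine lattice line of that direction meets the translate.
\end{proof}

\begin{lemma}\label{planehom}
Suppose that every narrow line $\ell$ supporting $C(t)$ satisfies $t(M\sm\ell)>k$ and contains a lattice point of $Z(t)$ with value in $X$. Then $\vf(A^\circ(t))\not\subseteq X$.
\end{lemma}

\begin{proof}
Take a counterexample with $k$ minimal. Then $C(t)\neq\R^2$, as $0\notin X$. By Lemma \ref{plane}(i) there is a narrow line $\ell=\R g$, where $g\in C(t)$ is primitive. If possible, choose $\ell$ to meet the interior of $C(t)$. In that case $g\in A^\circ(t)$, and otherwise the hypothesis applies to $\ell$. Either way, a multiple of $\vf(g)$ lies in $X$, so $\vf(g)$ is not a period.

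If $C(t)$ is a half-plane bounded by $\ell$, then $\ell$ is the only narrow line, contrary to Lemma \ref{plane}(ii). Otherwise $g$ has a representation $x$ supported on $\ell$ with $|x|\leq1$. Consider $t-x$, $X_{\vf(g)}$ and $k-1$. A supporting line $\ell'$ that is now narrow was narrow before, and it differs from $\ell$ because $t(M\sm\ell')>k$. Its given point $y$ lies in $Z(t-x)$, and $y+g\in A^\circ(t)$, so $\vf(y)\in X_{\vf(g)}$. Thus we have a counterexample with smaller $k$.
\end{proof}

Now let $M$ have rank three again.

\begin{lemma}\label{slice}
Let $h$ be an integral linear form that is nonnegative on $V(t)$, with $\sum h(v)t(v)\leq2$. Suppose the vectors of $V(t)$ with $h(v)>0$ are pairwise nonparallel, have weights at most $1$, and have total weight $1+\eta>1$. Let $t_0$ be the restriction of $t$ to $\ker h$. Then the section of $\overline{Z(t)}$ by $h=1$ contains a translate of $\overline{Z(t_0+r)}$, for some weighting $r$ supported on $\ker h\sm\{0\}$ with $|r|=\eta$.
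\end{lemma}

\begin{proof}
A \emph{pair of size} $\tau$ consists of weight $\tau$ on a vector $v$ with $h(v)>0$ and weight $h(v)\tau$ on a vector $v'\neq v$ with $h(v')=1$. At height $h(v)\tau$, its zonotope contains a translate of $[0,\tau](v-h(v)v')$.

We find pairs of total size $\eta$ inside $t$. Let $T$ be the weight at heights at least $2$, let $T_1=1+\eta-T$, and let $T'=\min\{T,\eta\}$. If $T'<\eta$, lay the weights of height one end to end along $[0,T_1]$ and match points at distance $1$. This gives pairs of total size $T_1-1=\eta-T'$. Next select weight $T'$ at heights at least $2$. Its partners require weight at most $2-T_1-2(T-T')=T_1-2(\eta-T')$, which is what remains at height one.

The resulting segments add up at a height $\mu=\sum h(v)\tau$. With $w=\sum h(v)t(v)$, we have $2\mu\leq w\leq2$ and $\mu\leq\eta+(w-1-\eta)=w-1$. So the unused weight, of total height $w-2\mu$, can supply the missing height $1-\mu$.
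\end{proof}

\begin{proof}[Proof of Lemma \ref{proj}]
Suppose $\vf(u)$ is a period. Passing to $H/\langle\vf(u)\rangle$, we may assume that $\vf$ factors through $\pi:M\to M/\Z u$. Then:
\begin{equation}\label{fiber}
\text{if the fiber of $Z^\circ(t)$ over $z\in M/\Z u$ is longer than $u$, then $\vf(z)\in X$.}
\end{equation}
Take $x'$ as in \eqref{norm} with $\kappa=k+2$, and let $s$ be the image of $t-x'$ under $\pi$. By \eqref{fiber}, $\vf(A^\circ(s))\subseteq X$. The lines bounding $C(s)$ come from the facets $F\ni u$. Since $x'$ is supported on each such $F$, the weight off the corresponding line is $t(M\sm F)\geq|t|-3>k$.

If $u$ is on an extreme ray, then $Z(s)=\pi(Z(t))$, and the points $\pi(c)$ allow us to apply Lemma \ref{planehom}, a contradiction. So $u$ is in the relative interior of a facet $F$, and $C(s)$ is a half-plane bounded by $\ell=\pi(F)=\R g$, with $g$ primitive. By Lemma \ref{planehom}, $\ell$ is narrow. Hence $\vf(c)\in X$, which shows that $k\geq1$, that $\vf(g)\neq0$, and that no vector of $V(t)$ lies on $\R u$. In particular, $x'=x$.

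Keeping $V(t)$, $x$ and $\vf$ fixed, we now choose a simple $t\succ x$, an integer $k\geq1$ and a set $X\subseteq H\sm\{0\}$ with $|X|\leq k$, subject only to \eqref{room} and \eqref{fiber}, with $k$ minimal. As before, $\vf(A^\circ(s))\subseteq X$ and $\ell$ is narrow. Let $h$ be the primitive integral form vanishing on $F$ and nonnegative on $V(t)$.

\smallskip

\emph{Case 1: $k\geq2$.} Suppose there is a second narrow line. Then some $y\prec t$, supported off $F$ and with $|y|\leq1$, has $g'=\pi\sigma(y)\in A^\circ(s)$. Now $t-y$, $k-1$ and $X_{\vf(g')}$ contradict minimality. So $\ell$ is the only narrow line, and $\vf(g)$ is a period by Lemma \ref{plane}(ii). Each of the affine lines $h=1,\ldots,k$ meets $Z^\circ(s)$ in a chord longer than $g$. Therefore $X$ contains the first $k$ multiples of some $\langle\vf(g)\rangle$-coset. These cosets are distinct, as $0\notin X$, so $|X|\geq2k$, a contradiction.

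\smallskip

\emph{Case 2: $k=1$ and $\sum h(v)t(v)>2$.} Take $v\in V(s)$ with $h(v)\geq2$, and $jg\in V(s)$ with $j\geq1$, changing the sign of $g$ if needed. Write $v+ig=h(v)v'$ with $0\leq i<h(v)$ and $v'$ a lattice vector. Replacing $\tau[v]+\frac{i\tau}{j}[jg]$ by $h(v)\tau[v']$ does not enlarge the closed zonotope, does not decrease the total weight, and preserves the total height. With $\tau$ maximal, it exhausts $v$ or $jg$. Such a move is available as long as the weight off $\ell$ is at most $2$. So after finitely many moves, $\ell$ is no longer narrow. Take a convex combination with $s$, giving $s$ a small coefficient, to restore the cone. The result contradicts Lemma \ref{planehom}.

\smallskip

\emph{Case 3: $k=1$ and $\sum h(v)t(v)\leq2$.} Apply Lemma \ref{slice}. Let $\omega\leq1$ be the weight of $r$ on $\R u$, and let $r'$ be the rest of $r$. The section at height one contains a translate of
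$$[0,1]u+Z\big(t_0-(1-\omega)x+r'\big).$$
This last weighting spans $\ker h$, has no vector on $\R u$, and has weight
$$|t|-1-\omega-(1-\omega)|x|>2$$
by \eqref{room}. So \eqref{fiber} applies to two points $z$ and $z+g$. This is impossible, since $|X|\leq1$ and $\vf(g)\neq0$.
\end{proof}

\section{On admissible points}

Let $t$ be pointed. A nonzero lattice point $z\in C(t)$ is \emph{admissible} if it is interior to $C(t)$, or if it is an integral combination of the vectors of $V(t)$ in the smallest face of $C(t)$ containing $z$. The vectors of $V(t)$ are admissible. We call $t$ \emph{reduced} if every admissible point of $P(t)$ is a vertex.

Apply Lemma \ref{moves} with $\mathcal U$ the set of admissible points. Any point admissible for the resulting $t'$ is admissible for $t$, because the vectors of $V(t')$ on a proper face $F$ of $C(t)$ are integral combinations of $V(t)\cap F$. Thus $t'$ is reduced. We now strengthen Theorem \ref{normal}.

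\begin{theorem}\label{adm}
Let $M$ have rank three, let $(X,k)$ be proper, and let $t$ be reduced, with all weights less than $1$ and $|t|>k+3$. Then some admissible point of $Z(t)$ has value outside $X$.
\end{theorem}

\begin{lemma}\label{planes}
Let $t$ be reduced, with weights at most $1$. Then each line contains at most one vector of $V(t)$. If the plane $\Pi$ is spanned by $V(t)\cap\Pi$, then the lattice generated by this set has a basis $a,b$ for which the set is $\{a,b\}$ or $\{ia,jb,a+b\}$, where $\min\{i,j\}=1$. If $t(\Pi)>2$, then the second case holds and $a+b\in Z(t)$.
\end{lemma}

\begin{proof}
The first assertion holds because all vectors of $V(t)$ are vertices. Let $N$ be the lattice in question. Let $a,b$ be the primitive vectors of $N$ on the two edges of the cone generated by $V(t)\cap\Pi$, and let $ia,jb\in V(t)$. If there is no further vector, then $i=j=1$. Otherwise consider the polygon spanned by $0$, $a$, $b$ and the further vectors. Points of $N$ inside the cone are admissible, so this polygon has no points of $N$ besides its vertices. It is therefore a fundamental parallelogram of $N$. Since $a+b$ is a vertex of $P(t)$, we have $\min\{i,j\}=1$. If $t(\Pi)>2$, use $a+b=(1-\delta)(a+b)+\delta a+\delta b$ with $\delta$ slightly above $1-t(a+b)$.
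\end{proof}

\begin{proof}[Proof of Theorem \ref{adm}]
Fix $V=V(t)$; admissibility will always refer to $V$. Among counterexamples with support $V$, take one with $k$ minimal. By Lemma \ref{planes}, $t$ is simple, and every facet satisfies the hypothesis on facets in Lemma \ref{proj}. For a facet $F$, let $a,b$ be as in Lemma \ref{planes}, and put $c=a+b$, $N_F=\Z a+\Z b$ and $M_F=M\cap(\R a+\R b)$. We repeatedly use the fact that a sum of points of $C(t)$ is interior, and hence admissible, unless the summands lie in a common facet.

\medskip

\textbf{Claim A:} No point of $A(t)$ lies on an extreme ray.

\smallskip

Otherwise some extreme $v=ju\in V$, with $u$ primitive, has $t(v)>1/j$. By Lemma \ref{proj}, $\vf(u)$ is not a period. Obtain $t'$ by making the weight of $v$ very small, so that $|t'|>k+2$. In a facet with $v\in\Z a$, the points of $Z(t')$ have $a$-coordinate less than $1$ and so are not admissible, as $t'$ has all weights below $1$. Hence every admissible $z\in Z(t')$ has $z+u\in A^\circ(t)$. So $t'$ is a counterexample for $(X_{\vf(u)},k-1)$, and the claim follows.

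\medskip

Let $\bar t$ be obtained from $t$ by replacing, on each extreme ray, the weight $\theta$ at $ju$ by weight $j\theta$ at the primitive vector $u$. Then $Z(\bar t)=Z(t)$, and the weights of $\bar t$ are at most $1$ by Claim A. It follows that $Z(t)\cap F$ consists of points $x_aa+x_bb+x_cc$ with $x_a,x_b,x_c<1$, where $x_c=0$ if $c\notin V$. In particular, its only possible admissible point is $c$. The cost in $t$ of such a representation is at most $x_a+x_b+x_c$.

\medskip

\textbf{Claim B:} Let $y\in A(t)\cap F$ be inadmissible. Then $c\in V$ and, after possibly exchanging $a$ and $b$, we have $a=ea'$, where $e\geq2$ and $a',b$ is a basis of $M_F$. Moreover, $y=b+ia'$ with $0<i<e$, $t(c)\leq i/e$, and $t(F)\leq2$.

\smallskip

Say that $y$ \emph{splits} if it has a representation $x_1+\cdots+x_r\prec t$ in which every $u_j=\sigma(x_j)$ is a nonzero lattice vector and $|x_1|+\cdots+|x_j|\leq j$ for every $j$. Cutting the $x_j$ into equal parts, we can then make all $u_j$ primitive. We first show that an inadmissible $y$ which does not split has the stated form.

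Let $e\geq2$ be the exponent of $M_F/N_F$. Then $K=N_F/eM_F$ is cyclic of order at most $e$. Take a representation $y=x_aa+x_bb+x_cc$. As $ey\in N_F$, we can write
$$e(x_a,x_b,x_c)=(\alpha,\beta,\gamma)+\delta(1,1,-1)$$
with integers $\alpha,\beta,\gamma\geq0$ and $0\leq\delta<1$. The sequence $U=a^\alpha b^\beta c^\gamma$ has sum zero in $K$. Factor it into minimal zero-sums, add $\delta(1,1,-1)$ to the multiplicities of one factor containing $c$, and divide by $e$. This decomposes the representation into pieces with lattice sums. Every factor has length at most $e$. Hence $y$ splits if $\delta=0$. It also splits if some factor is shorter than $e$, since we can put that factor first.

So $\delta>0$, whence $\gamma\geq 1$, and $U$ has no zero-sum shorter than $e$. Then $|K|=e$, and each factor is $g^e$ for a generator $g$. Two different generators would give a shorter zero-sum, so all terms of $U$ equal $c$ in $K$. Since $y\notin N_F$, we may assume $\beta>0$. Then $a=0$ in $K$, $\alpha=0$, and $b$ generates $K$, so $a'=a/e$ and $b$ form a basis of $M_F$. The $b$-coordinate of $y$ is a positive integer less than $2$, so $y=b+ia'$ with $0<i<e$. If $t(c)>i/e$, then $y=(1-i/e)b+(i/e)c$ is a representation of cost at most $1$, and $y$ splits. Thus $t(c)\leq i/e$, and Claim A gives $t(F)\leq1/e+i/e+1\leq2$.

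It remains to show that no inadmissible $y\in A(t)\cap F$ splits. Otherwise choose one with the largest sum of coordinates. Put $t_j=t-x_1-\cdots-x_j$, $X^0=X$ and $X^j=(X^{j-1})_{\vf(u_j)}$. Inductively, Lemma \ref{proj} applied to $t_{j-1}$, $X^{j-1}$ and $k-j+1$ shows that $\vf(u_j)$ is not a period of $X^{j-1}$. Here the hypothesis on $F$ is vacuous for $j\geq2$, because $t(M\sm F)>k$. So $(X^r,k-r)$ is proper.

If $c\in Z(t_r)$, then $y+c\in Z(t)$ is inadmissible with both coordinates greater than $1$. It therefore splits, contrary to the choice of $y$. Hence all admissible points of $Z(t_r)$ lie off $F$, and so have values in $X^r$. This contradicts the minimality of $k$ and proves Claim B.

\medskip

In the situation of Claim B, we say that $F$ is \emph{attached} to $a'$. Let $t^*\leq\bar t$ be obtained from $t$ by moving the weight of each extreme vector, unchanged, to the primitive vector of its ray. Thus $|t^*|=|t|$, and $t^*$ is simple.

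\medskip

\textbf{Claim C:} There is a primitive $a'$ with $2a'\in V$ such that two facets are attached to $a'$, each containing an inadmissible point of $A(t^*)$.

\smallskip

Suppose not, and start with $s=t^*$. As long as $A(s)$ has an inadmissible point $y$, lying in a facet $F$ attached to $a'$, write its representation as $x+\delta[a']$, where $x$ is supported on $\{b,c\}$ and $|x|=1$. Then replace $(s,X,k)$ by $(s-x,X_{\vf(y)},k-1)$. Note that $\delta[a']$ is not subtracted.

Afterwards $A(s)$ misses $F$, since the weight left on $b$ and $c$ is less than $1$. So each facet is treated at most once. If $ja'\in V$ has weight $\theta$, then each $\delta$ charged to $a'$ is less than $\theta$, while $\bar t(a')-t^*(a')=(j-1)\theta$. There are at most two charges, and by assumption at most one if $j=2$. Thus $\bar t-t^*$ pays for all of them. Consequently, at each step, $Z(s+\delta[a'])$ remains in $Z(t)$ when translated by any subsum of the earlier points $y$. Its interior lattice points therefore have values in the current $X$.

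Lemma \ref{proj} applies to $s+\delta[a']$ and $y$, the hypothesis on $F$ being vacuous since $s(F)\leq2$. So $\vf(y)$ is not a period, and the pair stays proper. When the process ends, all points of $A(s)$ are admissible and lie off the treated facets. Their values are thus in the final $X$, contrary to Theorem \ref{normal}. This proves Claim C.

\medskip

Let $F_1,F_2$ be these two facets, with vectors $b_i$ and $c_i=b_i+2a'$, and inadmissible points $y_i=b_i+a'$. As in the first step of the process above, neither $\vf(y_i)$ is a period of $X$. In particular, $k\geq1$ and $\vf(y_i)\neq0$. Put
$$\theta=t(2a')\leq\tfrac12,\qquad s_i=t(c_i)\leq\tfrac12,\qquad \beta_i=\bar t(b_i)+s_i-1\leq\tfrac12.$$
From $y_i\in Z(t^*)$ we get $\theta+2s_i>1$ and $\beta_i>0$. We represent $y_i$ in $\bar t$ using almost all the weight of $c_i$. This uses less than $\theta$ of the weight $2\theta$ at $a'$, and leaves almost $\beta_i$ at $b_i$.

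We next determine $V$. The polytope $P(t)$ contains the prism $\conv\{0,b_1,b_2\}+[0,2]a'$. The images of $b_1,b_2$ in $M/\Z a'$ are primitive. If they were not a basis, the prism would contain a lattice point $\mu_1b_1+\mu_2b_2+\lambda a'$ with $\mu_1,\mu_2>0$ and $0<\lambda<2$. This point would be admissible and not a vertex. So $a',b_1,b_2$ is a basis of $M$.

A vector of $V$ outside $F_1\cup F_2$ has the form $v=ja'+pb_1+qb_2$ with $p,q\geq1$. Suppose $p+q\geq3$, and put $\mu=1/(p+q-1)\leq\frac12$. The points
$$\mu\big(v+(q-1)b_1+(p-1)b_2\big)+\lambda a',\qquad 0<\lambda\leq2(1-\mu),$$
lie in $P(t)$, are interior to $C(t)$, and are not vertices. One of them is a lattice point, which is impossible. So $p=q=1$. For the same reason, two such vectors differ by $\pm a'$. Hence they are among $w=ja'+b_1+b_2$ and $w'=w+a'$, for some $j$. With $E=t(w)+t(w')<2$, we obtain
\begin{equation}\label{total}
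k+3<|t|\leq\theta+2+\beta_1+\beta_2+E,
\end{equation}
and so $k\leq2$.

\smallskip

\emph{Case 1: $k=2$.} By \eqref{total}, $(1-t(w))+(1-t(w'))<\min\{\beta_1,\beta_2\}\leq\frac12$. If $j\geq0$, write
$$w=\big(1-(j+1)\tau\big)w+j\tau w'+\tau b_1+\tau b_2,$$
with $(j+1)\tau$ slightly above $1-t(w)$. If $j<0$, write
$$w'=(1+j\tau)w'-(j+1)\tau w+\tau b_1+\tau b_2,$$
with $-j\tau$ slightly above $1-t(w')$. Thus some $z\in\{w,w'\}\subseteq V$ is such that $z,y_1,y_2$ are disjoint. The points $z$, $z+y_1$, $z+y_2$ and $z+y_1+y_2$ are admissible. So $X_{\vf(y_1)}$ contains both $\vf(z)$ and $\vf(z+y_2)$, although it has at most one element.

\smallskip

\emph{Case 2: $k=1$.} After removing the representation of $y_1$, we still have weights $\theta$, $\bar t(b_2)$ and $s_2$ on $a'$, $b_2$ and $c_2$. At height one over $F_2$, we have weight arbitrarily near $\beta_1+E$ on $b_1,w,w'$, and $\beta_1+E>2-\theta-\beta_2\geq1$ by \eqref{total}. Reduce this weight to $2$ if it is larger, and apply Lemma \ref{slice}. The resulting weighting of $M_{F_2}$ has total weight greater than $2$.

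It also satisfies condition (iii) of Lemma \ref{plane}. Indeed, the sum there is at least $1+\beta_2$ if $h(a')=0$. Otherwise $|h(b_2)|+|h(c_2)|\geq2$, and the sum is at least $\theta+2s_2>1$. So there is a lattice point $z$ at height one with $z,z+y_1\in A^\circ(t)$. This contradicts $X_{\vf(y_1)}=\emptyset$, and completes the proof.
\end{proof}

\section{On sequences of bounded support}

We now consider families of finite groups $H\leq G$ with $G/H\cong C_n^3$, where $n\to\infty$ through prime powers. We pass to subfamilies freely, so that the bounded ratios under discussion converge. The integer $k\geq1$ is fixed. We prove the following.

\begin{proposition}\label{support}
Let $\varepsilon>0$, and let $S\in\Fc(G)$ satisfy $|S|=O(n)$ and $|\Sigma(S)\cap H|\leq k$. Along a subfamily, there are fixed reals $t_1,\ldots,t_s>0$ with $\sum t_i\geq\lim|S|/n-\varepsilon$, a factorization $n=mN$ with $N\to\infty$, and $g_1,\ldots,g_s\in G$ with $Ng_i\in H$, such that the following holds for each fixed $\gamma>0$ and all large $n$. If $0\neq\mu\in\Z^s$, each $\mu_i$ is $0$ or lies between $\gamma N$ and $(t_i-\gamma)N$, and $\sum\mu_ig_i\in H$, then $\sum\mu_ig_i$ is the sum of $m\sum\mu_i$ terms of $S$.
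\end{proposition}

We use the theorems of Alon and Dubiner \cite{AD} and of Kneser (see \cite{N}).

\begin{theirtheorem}\label{AD}
There is a constant $C_0$ such that any $C_0m$ terms from $C_m^3$ contain $m$ terms with sum zero.
\end{theirtheorem}

\begin{theirtheorem}\label{KT}
If $A_1,\ldots,A_r$ are nonempty subsets of a finite abelian group and $E$ is the group of periods of their sum, then $|\sum A_i|\geq\sum|A_i|-(r-1)|E|$.
\end{theirtheorem}

The next lemma is a variant of the expansion argument in \cite{AD}.

\begin{lemma}\label{expand}
Let $N\to\infty$ through prime powers, and let $K\leq C_N^3$ have rank $d$, with all $d$ invariant factors $\gg N$. Let $R$ be a sequence in a $K$-coset, with $|R|\asymp N$. Suppose that

(a) every coset of a proper subgroup of $K$ misses $\gg N$ terms, and

(b) along any subfamily, cosets of subgroups whose index tends to infinity contain $o(N)$ terms.

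\noindent Then $\Sigma_l(P)$ is a full $K$-coset for some $P|R$ with $|P|=2l=o(N)$.
\end{lemma}

\begin{proof}
Assume $d\geq1$. Starting from $Y=\{0\}$, we repeatedly replace $Y$ by $Y\cup(Y+z)$, where $z$ is the difference of two unused terms. It suffices to reach density $\rho=|Y|/|K|>\frac12$ in $o(N)$ steps, since two such sets have sum $K$. Let $\rho\leq\frac12$, and put $f(z)=|(Y+z)\sm Y|/|K|$. Conditions (a) and (b) persist while only a small proportion of $R$ has been used.

By (a), the available differences generate the $p$-group $K$, so $d$ of them do. Pull $Y$ back along these to $Y'\subseteq C_N^d$. By the Loomis--Whitney inequality, $Y'$ meets at least $|Y'|^{1-1/d}$ lines in some coordinate direction. At most $|Y'|/N\leq\frac45|Y'|^{1-1/d}$ of them lie in $Y'$. So one step can increase $|Y'|^{1/d}$ by an absolute constant, and any fixed density $\rho_0\leq\frac12$ is reached in $O(\rho_0^{1/d}N)$ steps.

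Next fix $\eta>0$ and let $J=\lfloor\eta N\rfloor$. Let $z$ be the difference of two independent random unused terms, and let $j$ be uniform in $\{1,\ldots,J\}$. There is a constant $\gamma_0>0$, independent of $\eta$, such that for large $N$ every nontrivial character $\chi$ of $K$ satisfies $|1-\chi(z)|\geq4/J$ with probability at least $\gamma_0$. For characters of large order this follows from (b), since only $O(1/\eta)$ values are excluded. For those of bounded order it follows from (a). For each such $z$, the mean of $\chi(jz)$ over $j$ has modulus at most $\frac12$. Since
$$f(jz)=\sum_\chi|\widehat{1_Y}(\chi)|^2\big(1-\operatorname{Re}\chi(jz)\big),$$
the mean of $f(jz)$ is at least $\gamma_0\rho/4$. As $f(jz)\leq jf(z)$, some available $z$ has $f(z)\geq\gamma_0\rho/(4J)$. So $O(\eta N\log(1/\rho_0)/\gamma_0)$ further steps suffice. Take $\rho_0$ small, and then $\eta$ small.
\end{proof}

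\begin{lemma}\label{class}
Let $R\in\Fc(G)$ with $|R|\asymp n$. Along a subfamily, there are $R'|R$ with $|R'|/n\to\tau>0$, a divisor $m=o(n)$ of $n$, and $g\in G$ with $(n/m)g\in H$, such that the following holds. For fixed $\gamma>0$, large $n$, and $\gamma n\leq jm\leq(\tau-\gamma)n$, the set $\Sigma_{jm}(R')$ contains either $jg$ or more than $k$ elements of $jg+H$.
\end{lemma}

\begin{proof}
Consider factorizations $n=mN$ with $N\to\infty$, together with sequences $T$ of $\gg N$ sums of disjoint $m$-term subsequences of $R$, whose images in $G/H$ are annihilated by $N$ and lie in a coset of a subgroup $K\leq C_N^3$. For example, $T=R$ qualifies. Over all subfamilies, minimize the number $d$ of invariant factors of $K$ that are $\gg N$, the others being $o(N)$.

If there are other invariant factors, let $m'$ be the largest. Theorem \ref{AD}, applied in $K/m'K$, groups all but $O(m')$ terms of $T$ into $m'$-term blocks whose sums have images in one coset of $m'K$. Replacing $m$ by $mm'$, we may therefore assume that $K$ has rank $d$.

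The minimality of $d$ gives condition (b) of Lemma \ref{expand} for the image of $T$. If (a) fails, discard $o(N)$ terms and pass to a proper subgroup, which has bounded index by (b). This can happen only finitely often, for otherwise a diagonal subfamily would violate (b). So Lemma \ref{expand} applies to $T$, and continues to apply after deleting $o(N)$ terms.

Apply it $2k+1$ times, obtaining disjoint subsequences $P$, and let $Y\subseteq G$ be the sum of the sets $\Sigma_l(P)$. Its image in $G/H$ is a $K$-coset. If $|Y|\leq k|K|$, then Theorem \ref{KT} shows that its group of periods $E$ has $|E|>|K|/2$. While two unused terms $g,g'$ differ modulo $E$, replace $Y$ by $Y+\{g,g'\}$ and update $E$. Each such step adds more than $|K|/2$ elements. After boundedly many steps, either $|Y|>k|K|$, or all unused terms lie in one $E$-coset and $|K|/2<|E|\leq k|K|$.

In the first case, $Y$ has more than $k$ elements in one $H$-coset. One more application of Lemma \ref{expand}, and padding with arbitrary terms, puts more than $k$ elements of $\Sigma_j(T)$ in $jg+H$, where $g$ is any term of $T$.

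In the second case, repeat the whole construction with the unused terms. The successive groups $E$ form a descending chain with orders between $|K|/2$ and $k|K|$. So, unless the first case occurs, two consecutive ones agree after boundedly many rounds. The last round then uses only terms from a coset $g+E$, which also contains all unused terms, and its set $Y$ is a full $E$-coset. Hence $jg\in\Sigma_j(T)$.

In both cases, let $R'$ be the subsequence of $R$ underlying $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{support}]
While the remaining part of $S$ has limiting density above $\varepsilon$, remove from it a subsequence $R_i$ given by Lemma \ref{class}, with $\tau=t_i$ at least half the supremum available. If this continued forever, we would have $t_i\to0$. But Lemma \ref{class}, applied to the remainders along a diagonal subfamily, bounds all these suprema from below. So the process stops after some number $s$ of steps.

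The divisors $m_i$ are powers of one prime. Let $m$ be the largest, and let $g_i$ be $m/m_i$ times the element given by the lemma. For $\mu$ as in the statement, take $m\mu_i$ terms from each $R_i$. As $|\Sigma(S)\cap H|\leq k$, the second alternative of Lemma \ref{class} cannot hold for any $i$ with $\mu_i\neq0$. The first alternative gives the result.
\end{proof}

\section{Theorems \ref{main} and \ref{kneser}}

\begin{proof}[Proof of Theorem \ref{kneser}]
Suppose there is a family of counterexamples with $n\to\infty$, for some $0<\varepsilon<1$. Following Girard \cite{Gi}, write $n=Qm$ with $Q$ the largest prime power divisor of $n$, so that $Q\to\infty$. Theorem \ref{AD} gives at least $|S|/m-C_0$ disjoint subsequences with sums in $H+mG$, and $(H+mG)/H\cong C_Q^3$. Decreasing $\varepsilon$, we may therefore assume that $n$ is a prime power.

If we delete from $S$ a nonempty subsequence with sum $y\in H$, then $y\in X$, and the rest satisfies the hypothesis for the proper pair $(X_y,k-1)$. Deleting $n$-term subsequences by Theorem \ref{AD}, we can make $k$ bounded, and hence constant. Choose this constant minimal over all $\varepsilon>0$ and all families with $n$ a prime power, and trim $S$ so that $|S|=O(n)$. Then $k\geq1$ by Theorem \ref{olson}. By minimality, for large $n$,
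\begin{equation}\label{long}
\text{every nonempty subsequence with sum in $H$ is longer than $(1+\varepsilon/2)n$.}
\end{equation}
Apply Proposition \ref{support}, obtaining $\sum t_i>k+3$.

\medskip

\emph{Step 1: the limit lattices.} For $J\subseteq\{1,\ldots,s\}$, let
$$L_J=\Big\{\mu\in\Z^J:\sum\mu_ig_i\in H\Big\}\supseteq N\Z^J.$$
Along a subfamily, each $L_J/N$ converges in the Hausdorff metric to a closed group $\Lambda_J$ with $\Z^J\subseteq\Lambda_J\subseteq\R^J$. Its identity component $\Lambda_J^0$ is a subspace, and $M_J=\Lambda_J/\Lambda_J^0$ is a lattice in $\R^J/\Lambda_J^0$, of rank $d_J$ say. Let $v_i\in M_J$ be the images of the unit vectors, and let $t_J=\sum_{i\in J}t_i[v_i]$. For a subspace $U$, put $J(U)=\{i\in J:v_i\in U\}$.

A torus has no arbitrarily small nontrivial subgroups. So for large $N$, the map $\mu\mapsto\sum\mu_iv_i$ sends $L_J$ into $NM_J$. Say that $J$ has \emph{size} $r$ if $[\Z^J:L_J]=O(N^r)$. The full index set has size $3$. The group $\Z^J/L_J$ maps onto a subgroup of bounded index in $M_J/(NM_J+M_J\cap U)$, and the generators indexed by $J(U)$ map to zero. Thus, if $J$ has size $r$, then $d_J\leq r$, and $J(U)$ has size $r-\operatorname{codim}U$ for each rational subspace $U$.

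For $J\neq\emptyset$, call $x\in\Lambda_J$ \emph{realized} if $0<x_i<t_i$ for all $i\in J$. Proposition \ref{support} applies to the vectors $\mu\in L_J$ with $\mu/N\to x$, so \eqref{long} gives $\sum x_i\geq1+\varepsilon/2$. Every point of $A^\circ(t_J)$ is the image of a realized vector. We draw three conclusions.

\smallskip

(a) If $J\neq\emptyset$, then $d_J\geq1$. If $d_J=1$, then the nonzero $v_i$ have the same sign and total weight at most $1$. Otherwise there would be realized vectors of cost less than $1+\varepsilon/2$. In particular, a set of size $0$ is empty, and a set of size $1$ has weight at most $1$.

\smallskip

(b) Suppose $J$ has size $d_J$, and let $U$ be spanned by some of the $v_i$. The space $\Lambda_{J(U)}^0$ lies in the kernel of $\R^{J(U)}\to U$ and has codimension at most $\dim U$, so it equals that kernel. Hence $\Lambda_{J(U)}$ contains every $x\in\R^{J(U)}$ whose image is an integral combination of the $v_i\in U$. Taking for $U$ the largest subspace in $C(t_J)$, we see that $t_J$ is pointed. Taking the spans of the faces, we see that every admissible point of $Z(t_J)$ is the image of a realized vector. None has a representation of cost at most $1$, since a small perturbation of it would be realized. So the reduced weighting obtained from $t_J$ by Lemma \ref{moves} has all weights at most $1$.

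\smallskip

(c) If $J$ has size $2$, then $|t_J|\leq3$, and if $|t_J|>2$, then some realized vector is supported in $J$. Indeed, $|t_J|\leq2$ by (a) when $d_J=1$. When $d_J=2$, use (b) and Lemma \ref{planes}.

\medskip

\emph{Step 2: the homomorphism.} We omit the subscript for the full index set. Let $\eta_N\to0$ be a positive upper bound for all the Hausdorff distances above, in the supremum norm. Let $Y\subseteq H$ be the set of sums $\sum\nu_ig_i$ with $\nu\in L$ and $\|\nu\|\leq3\eta_NN$, and let $\Delta=\langle Y\rangle$. For $x\in\Lambda$, choose $\mu\in L$ with $\|\mu/N-x\|\leq\eta_N$, and put
$$\vf(x)=\sum\mu_ig_i+\Delta.$$
This is well defined and additive. It vanishes near $0$, and hence on $\Lambda^0$. So it gives a homomorphism $\vf:M\to H/\Delta$.

Only finitely many lattice points, independent of $n$, will be considered, so we may now fix a large $n$. By Proposition \ref{support}, images of realized vectors have values in $\bar X=(X+\Delta)/\Delta$. Put $X'=\bar X\sm\{0\}$. We claim that
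\begin{equation}\label{interior}
\vf(A^\circ(t))\subseteq X'.
\end{equation}
Let $\mu/N$ approximate a realized vector with full support. Proposition \ref{support} still applies after adding to $\mu$ any $k$ of the vectors $\nu$. So $\sum\mu_ig_i+Y_k\subseteq X$, where $Y_k$ is the $k$-fold sumset of $Y$. As $0\in Y$ and $|Y_k|\leq k$, we have $Y_k=\Delta$. Now $0\notin X$ gives \eqref{interior}.

The pair $(X',k)$ is proper in $H/\Delta$, because $X$ maps bijectively onto $X'$ if $|X'|=k$. If $0\in\bar X$, then $|X'|\leq k-1$.

\medskip

\emph{Step 3: conclusion.} If $M$ has rank one, then (a) and (c) give $|t|\leq4$, contrary to $k\geq1$.

Suppose $M$ has rank two. By (a), $t(M\sm\{0\})>k+2$. By (c), $t(M\sm\ell)>k$ for every line $\ell$, and every narrow line contains the image of a realized vector. If $0\notin\bar X$, then Lemma \ref{planehom} contradicts \eqref{interior}. If $0\in\bar X$, it does so with $k-1$ in place of $k$, since no line is then narrow.

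Finally, suppose $M$ has rank three. Using (b), replace $t$ by a reduced weighting, and scale it slightly so that all weights are less than $1$ while $|t|>k+3$. Its admissible points have values in $\bar X$, and \eqref{interior} still holds. Theorem \ref{adm} for $(X',k)$ gives an admissible $u\in Z(t)$ with $\vf(u)=0$. Thus $|X'|\leq k-1$.

By \eqref{interior}, and since the weights are less than $1$, the point $u$ lies in the relative interior of a facet $F$ with three vectors, say $ia$, $b$ and $c=a+b$. Its $b$-coordinate is $1$, so every representation $x$ has $|x|<2$. The line $\R u$ meets $V(t)$ only if $u=c$, and in that case we let $x$ use almost all the weight of $c$. Then the projection of $t-x$ along $u$ has weight greater than $k+1$ off $0$, and greater than $k$ off its only supporting line.

Over each of its interior lattice points, the fiber of $Z^\circ(t)$ is longer than $u$. Since $\vf(u)=0$, the values on this fiber fill a coset of $\vf(M\cap\R u)$, and that coset lies in $X'$. There are at most $k-1$ such cosets, and none contains $0$. This contradicts Lemma \ref{planehom} for $k-1$, and the proof is complete.
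\end{proof}

Theorem \ref{main} and Corollary \ref{identity} now follow quickly.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is $\dd^*(G)+1$. For the upper bound, take $H=nG\cong C_m$, $X=H\sm\{0\}$ and $k=m-1$. This pair is proper, and every $S$ with $0\notin\Sigma(S)$ satisfies $\Sigma(S)\cap H\subseteq X$. Apply Theorem \ref{kneser} with $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{identity}]
The numbers $\sum c_I$, taken over all integral relations $\sum c_I\mathbf 1_I=0$, form an ideal of $\Z$. Suppose it lies in $p\Z$ for some prime $p$. Then $\mathbf 1_I\mapsto1/p$ defines a homomorphism from the lattice generated by the $\mathbf 1_I$ to $\mathbb Q/\Z$. Extend it to $\Z^{|S|}$, and let $H$ be its finite image. Attach to each term of $S$ the image of the corresponding unit vector. The resulting sequence over $C_n^3\oplus H$ contradicts Theorem \ref{kneser} with $X=\{1/p\}$ and $k=1$.
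\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N. Alon and M. Dubiner, A lattice point problem and additive number theory, \emph{Combinatorica} 15 (1995), 301--309.

\bibitem{BSP} G. Bhowmik and J.-C. Schlage-Puchta, Davenport's constant for groups of the form $\Z_3\oplus\Z_3\oplus\Z_{3d}$, in \emph{Additive Combinatorics}, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 307--326.

\bibitem{BS} M. Blanco and F. Santos, Lattice 3-polytopes with few lattice points, \emph{SIAM J. Discrete Math.} 30 (2016), 669--686.

\bibitem{CMGPT} M. N. Chintamani, B. K. Moriya, W. D. Gao, P. Paul and R. Thangadurai, New upper bounds for the Davenport and for the Erd\H{o}s--Ginzburg--Ziv constants, \emph{Arch. Math.} 98 (2012), 133--142.

\bibitem{vEBK} P. van Emde Boas and D. Kruyswijk, A combinatorial problem on finite abelian groups III, Report ZW-1969-008, Math. Centre, Amsterdam, 1969.

\bibitem{GG} W. Gao and A. Geroldinger, Zero-sum problems in finite abelian groups: a survey, \emph{Expo. Math.} 24 (2006), 337--369.

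\bibitem{GGWZ} W. Gao, A. Geroldinger, G. Wang and X. Zeng, A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant, arXiv:2611.24775.

\bibitem{GS} A. Geroldinger and R. Schneider, On Davenport's constant, \emph{J. Combin. Theory Ser. A} 61 (1992), 147--152.

\bibitem{Gi} B. Girard, An asymptotically tight bound for the Davenport constant, \emph{J. \'Ec. polytech. Math.} 5 (2018), 605--611.

\bibitem{GMO} D. J. Grynkiewicz, E. Marchan and O. Ordaz, Representation of finite abelian group elements by subsequence sums, \emph{J. Th\'eor. Nombres Bordeaux} 21 (2009), 559--587.

\bibitem{N} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.

\bibitem{Ol} J. E. Olson, A combinatorial problem on finite abelian groups I, II, \emph{J. Number Theory} 1 (1969), 8--10 and 195--199.

\bibitem{PRT} C. G. Pop, G. C. Rad and G. C. \c{T}urca\c{s}, Integral zero-sum incidence identities and Davenport constants in rank three, arXiv:2611.20197.

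\bibitem{W} G. Wang, Disproving conjectures on the Davenport and Narkiewicz constants, arXiv:2609.29878.

\bibitem{Z} D. Zakharov, Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem, arXiv:2002.09892.

\end{thebibliography}

\end{document}
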